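\documentclass[reqno]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\PG}{PG}
\DeclareMathOperator{\AG}{AG}

\begin{document}
\title{On the smallest complete caps and arcs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study how few points, no three of them collinear, are needed for their secant lines to fill up a finite linear space. The results are: (a) every Steiner system with $n$ points and lines of size $k\ge3$ has a complete arc with at most $nD^{-1/2}(\sqrt{\ln D}+o(1))$ points, where $D=(n-1)(k-2)$ and the additive error tends to zero uniformly in $k$; (b) for every prime power $k\ge 3$ this is best possible up to the same additive error. It follows from (a) that the upper bound conjectured by Davydov, Faina, Marcugini and Pambianco for the smallest complete cap of $\PG(N,q)$ holds for all but finitely many pairs $(N,q)$.
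\end{abstract}

\maketitle

\section*{Introduction}

A \emph{cap} of the projective space $\PG(N,q)$ is a set of points with no trisecant line. It is \emph{complete} if its secant lines fill up the space. In planes, and more generally in Steiner systems, one speaks of \emph{arcs}. The problem of finding the smallest size $t_2(N,q)$ of a complete cap goes back to B.~Segre. It is also a problem in coding theory, since complete caps are, with a few exceptions, the parity check matrices of linear codes with minimum distance $4$ and covering radius $2$.

Counting the points on the secant lines shows that $t_2(N,q)$ is at least of order $q^{(N-1)/2}$. This order is attained in some cases by algebraic constructions, for instance if $q$ is even and $N$ is odd (see \cite{Se,PS}), or if $N\equiv 1$ modulo $4$ (see \cite{CCMP}). The bounds valid for all $N$ and $q$ are probabilistic. Kim and Vu \cite{KV} proved that in any projective plane the counting bound is correct up to a power of $\ln q$, and this was extended to $\PG(N,q)$ in \cite{BMP}. On the basis of a heuristic analysis of the greedy algorithm and of extensive computations, Davydov, Faina, Marcugini and Pambianco \cite[Conjecture 1.2]{DFMP} conjectured that
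\begin{equation}\label{eq:conj}\tag{$*$}
t_2(N,q)<\frac{\sqrt{q^{N+1}}}{q-1}\Big(\sqrt{(N+1)\ln q}+1\Big)+2
\end{equation}
for all $N\ge3$ and all $q$.

The closest earlier result is due to Schillewaert and Verstraete \cite{SV}. From a general theorem on maximal independent sets they deduce that the logarithmic factor can be lowered to $\sqrt{\ln q}$; in $\PG(2,q)$ their arcs have $(1+o(1))\sqrt{3q\ln q}$ points. The leading term of our upper bound is therefore not new. However, a relative error $o(1)$ does not decide \eqref{eq:conj}, which leaves room only for a bounded quantity to be added to $\sqrt{(N+1)\ln q}$.

Our main result is that this quantity may be taken to tend to zero, in every Steiner system and uniformly in the size of the lines (see Theorem \ref{thm:main}). Hence \eqref{eq:conj} holds with at most finitely many exceptions $(N,q)$, and it continues to do so if the summand $1$ is replaced by any positive number (see Corollary \ref{cor:caps}). We do not settle the finitely many remaining pairs. In the opposite direction, we construct Steiner systems in which no smaller set of points, whether an arc or not, has secant lines filling up the space (see Theorem \ref{thm:lower}). For example, every Steiner triple system with $n$ points has a complete arc of size at most $\sqrt{n\ln n}+o(\sqrt n)$, and for infinitely many $n$ there is one in which all complete arcs have size at least $\sqrt{n\ln n}-o(\sqrt n)$.

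The arc is built by a variant of the random greedy process (see \cite{BB}). As in \cite{KV}, some candidates are discarded on purpose, so that all of them disappear at the same rate (see \S\ref{ssec:def}). To reach the precision required by \eqref{eq:conj}, the process has to be followed until a point is in conflict with only about $\sqrt{\ln D}$ candidates. At that stage concentration is too weak for a union bound over all points. We therefore estimate the probability that a point misbehaves \emph{and} is still uncovered, by means of an exponential supermartingale multiplied by a survival weight (see \S\ref{sec:rate}). The damage which such points do to the others is then bounded on average (see \S\ref{ssec:upper}).

\section{Preliminaries}

\subsection{Arcs and secant lines}\label{ssec:arcs}
A \emph{Steiner system} is a set of $n$ \emph{points} with a family of subsets of size $k$, called \emph{lines}, such that two distinct points $v,w$ lie on a unique line $vw$. We always assume $n>k\ge3$. A line is \emph{secant} to a set $S$ if it contains at least two points of $S$. We denote by $U(S)$ the set of points which are neither in $S$ nor on a secant line to $S$, and we call $S$ \emph{saturating} if $U(S)=\emptyset$. An \emph{arc} is a set with no three collinear points, and it is \emph{complete} if it is saturating. Every arc $S$ extends to a complete arc, which is contained in $S\cup U(S)$.

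We set
\[
D=(n-1)(k-2),\qquad c=D^{-1/2}.
\]
Given a point $v$, there are $D$ ordered pairs $(x,y)$ such that $v,x,y$ are distinct and collinear. At least $k$ lines pass through each point, hence $n-1\ge k(k-1)$. This gives
\begin{equation}\label{eq:sizes}
n\le D+1,\qquad nk\le 4D,\qquad \beta:=ck\le 2D^{-1/6}.
\end{equation}

\subsection{Auxiliary functions}\label{ssec:aux}
Until the end of \S\ref{ssec:upper} we fix a number $K\ge1$ and assume that $D$ is large in terms of $K$. The letter $C$ denotes positive constants, not always the same. These constants, and the estimates $O(\cdot)$ and $o(\cdot)$, may depend on $K$ but not on the Steiner system.

Let $T=\sqrt{\ln D+2\ln K}$. For $0\le t\le T$ define
\begin{gather*}
p(t)=e^{-t^2/2},\qquad b(t)=\frac{c}{p(t)},\qquad h(t)=b(t)^{1/4},\qquad \eps(t)=T^{3/4}b(t)^{1/20},\\
\rho(t)=t+\eps(t),\qquad a(t)=c\exp\Big(\int_0^t\rho\Big).
\end{gather*}
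We drop the argument $t$ when it is clear. The function $b$ increases from $c$ to $K$. In particular $h\ge D^{-1/8}$ and $\rho\le 2T$.

\begin{lemma}\label{lem:calc}
For $0\le t,u\le T$ one has:
\begin{itemize}
\item[(i)] $T\int_0^u h\le Cb(u)^{1/5}$ and $\int_0^T\eps=o(1)$;
\item[(ii)] $b\le a\le 4b/3$, $a\le Ch$, $a\le\eps/2$ and $(T-t)a\le C$.
\end{itemize}
\end{lemma}

\begin{proof}
Fix $0<\theta'<\theta$. If $t\ge T/2$, then $Tb^\theta\le (2/\theta)(b^\theta)'$. If $t\le T/2$, then $b\le CD^{-3/8}$, so that $T^2b^\theta\le b^{\theta'}$. Hence $T\int_0^ub^\theta\le Cb(u)^{\theta'}$, and (i) follows. By (i) we have $a=(1+o(1))b$. Since $b\le K$ and $b\le Ke^{-T(T-t)/2}$, this gives (ii).
\end{proof}

\subsection{Supermartingales}\label{ssec:mart}
We shall deal with a Markov chain on $[0,T]$ with finitely many states and bounded, time dependent rates. Its transitions are called \emph{moves}. Let $Z$ be a bounded, adapted, right continuous process, which between moves is Lipschitz, except possibly for finitely many downward jumps. Set
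\[
\cL Z=\partial_tZ+\sum r\,\Delta Z,
\]
where $\partial_tZ$ is the derivative between moves, the sum runs over the possible moves, $r$ is the rate of the move and $\Delta Z$ is the change it produces. Then $Z(t)-\int_0^t\cL Z$ is a supermartingale. So, if $\cL Z\le0$ before a stopping time $\tau$, then $Z$ stopped at $\tau$ is a supermartingale. We also use the \emph{maximal inequality}: a non--negative supermartingale $M$ with constant $M(0)$ satisfies $\PP(\sup_t M(t)>yM(0))\le 1/y$ for all $y>0$.

\section{The random arc}

\subsection{Definitions and basic properties}\label{ssec:def}
A state of the chain is a pair $(S,W)$, where $S$ is an arc and $W$ is a subset of $U=U(S)$, the set of \emph{candidates}. At time $0$ the arc is empty and all points are candidates. For $v\in U$ we set
\begin{gather*}
N(v)=\{x\in W\setminus\{v\}: vx\cap S\ne\emptyset\},\qquad N[v]=N(v)\cup(W\cap\{v\}),\\
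A_v=a|N(v)|.
\end{gather*}
We call $A_v$ the \emph{covering rate} of $v$. There are two kinds of moves:
\begin{itemize}
\item[(M1)] each $w\in W$ is \emph{selected} at rate $a$, and then $(S,W)$ becomes $(S\cup\{w\},W\setminus N[w])$;
\item[(M2)] each $x\in W$ is \emph{discarded} at rate $(\rho-a|N[x]|)_+$, and then $(S,W)$ becomes $(S,W\setminus\{x\})$.
\end{itemize}

A point $v$ leaves $U$ exactly when a point of $N[v]$ is selected. Thus a candidate $x$ leaves $W$ at the total rate $\rho+e_x$, where $e_x=(a|N[x]|-\rho)_+$ is the \emph{excess} of $x$. Since $a\le \eps/2$, we have
\begin{equation}\label{eq:excess}
e_x\le A_x,\qquad\text{and}\qquad e_x>0\ \Longrightarrow\ A_x>t+\eps/2.
\end{equation}
Moreover $\PP(x\in W_t)\le\exp(-\int_0^t\rho)=c/a$, whence
\begin{equation}\label{eq:S}
\EE|S_T|=\int_0^Ta\,\EE|W_t|\,dt\le ncT.
\end{equation}

\subsection{Live points}\label{ssec:live}
Discarded points still have to be covered. For $v\in U_t$ we define the \emph{deficit}
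\[
F_v(t)=\min\Big\{1,\int_0^t\big(s-\eps(s)-A_v(s)\big)_+\,ds\Big\}.
\]
The set of \emph{live} points is $V_t=W_t\cup\{v\in U_t:F_v(t)<1\}$. It decreases with $t$. The \emph{survival weight} of $v$ is
\[
\omega_v(t)=\exp\Big(\int_0^t(s-\eps(s))\,ds-F_v(t)\Big)\quad\text{if } v\in V_t,
\]
and $\omega_v(t)=0$ otherwise. By Lemma \ref{lem:calc},
\begin{equation}\label{eq:omega}
\omega_v\ge \frac1{3p}\quad\text{for all } v\in V.
\end{equation}

A move is \emph{lethal} for $v\in V$ if it removes $v$ from $V$. If $F_v<1$, the lethal moves are the selections of the points of $N[v]$, and their total rate is at least $A_v\ge t-\eps-\partial_tF_v$. If $F_v=1$, then $v\in W$, discarding $v$ is lethal as well, and the total rate is at least $\rho$. In either case:
\begin{itemize}
\item[(L)] the total rate of the moves lethal for $v$ is at least $\partial_t\ln\omega_v$, and the other moves do not change $\omega_v$.
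\end{itemize}
A point may also leave $V$ between two moves, when its deficit reaches $1$. This only produces a downward jump of $\omega_v$. Hence $\omega_v$ is a supermartingale, and \eqref{eq:omega} yields
\begin{equation}\label{eq:V}
\EE|V_T|\le 3np(T)=3nc/K.
\end{equation}

\subsection{Local counts}\label{ssec:local}
For distinct points $v,w$ we consider the following numbers:
\begin{itemize}
\item[] $Z_1(v,w)$, the number of points of $V$ on $vw$;
\item[] $Z_2(v,w)$, the number of $(x,s,s')\in V\times S\times S$ with $x\notin vw$, $s\in vx\setminus\{v,x\}$ and $s'\in wx\setminus\{w,x\}$;
\item[] $Z_3(v,w)$, the number of $(x,y,s)\in V\times V\times S$ with $x\notin vw$, $y\in vx\setminus\{v,x\}$ and $s\in wx\setminus\{w,x\}$.
\end{itemize}
Set $m=500$ and $C_0=(3m)^3+1$. Let $\tau$ be the first time at which, for some $v,w$, one of the inequalities
\begin{equation}\label{eq:tau}
Z_1,Z_2<C_0+D^{-1/7}b^{-1},\qquad Z_3<C_0+D^{-1/7}b^{-2}
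\end{equation}
fails, with $\tau=\infty$ if this does not happen in $[0,T]$. If $v,w\in U$, then $|N[v]\cap N[w]|\le Z_1+Z_2$. By Lemma \ref{lem:calc}, for $t<\tau$ and distinct $v,w\in U$ we therefore have
\begin{equation}\label{eq:small}
a|W\cap vw|\le Ch,\qquad a|N[v]\cap N[w]|\le Ch,\qquad (T-t)a^2Z_3(v,w)\le Ch.
\end{equation}

A \emph{pattern} is a pair $H=(H',H'')$ of disjoint sets of points. It is \emph{present} if $H'\subseteq S$ and $H''\subseteq V$. Its \emph{weight} at time $t$ is $(4cT)^{|H'|}(3p(t))^{|H''|}$.

\begin{lemma}\label{lem:pattern}
Let $H$ be a pattern with at most $3m$ points. There is a non--negative supermartingale $M_H$, with $M_H(0)=(4cT)^{|H'|}$, such that
\[
2(3p(t))^{|H''|}M_H(t)\ge1
\]
whenever $H$ is present at a time $t\le\tau$.
\end{lemma}

\begin{proof}
Set $\sigma_s=\one_{s\in S}+4c(T-t)\omega_s$ and $\Pi=\prod_{s\in H'}\sigma_s\prod_{x\in H''}\omega_x$. Once $\Pi$ vanishes, it stays zero. Suppose $\Pi>0$ and $t<\min\{\tau,T\}$, and let $P$ be the set of live points of $H$. Then
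\[
\partial_t\ln\Pi=\sum_{v\in P}\partial_t\ln\omega_v-\frac{|P\cap H'|}{T-t}.
\]
Only the moves lethal for some point of $P$ change $\Pi$. A move lethal for two points $v,w$ is the selection of a point of $N[v]\cap N[w]$. So, by (L) and \eqref{eq:small}, the total rate of these moves is at least $\sum_{v\in P}\partial_t\ln\omega_v-Ch$. Each of them makes $\Pi$ vanish, unless it selects a point $s\in P\cap H'$, in which case the new value is at most $\Pi/\sigma_s$. By \eqref{eq:omega} and Lemma \ref{lem:calc} one has $a/\sigma_s\le1/(T-t)$. Therefore $\cL\Pi\le Ch\Pi$. We let $M_H$ be $\Pi\exp(-C\int_0^th)$, stopped at $\tau$. Since $\int_0^Th=o(1)$, the assertion follows from \eqref{eq:omega}.
\end{proof}

The next proof is the usual moment method for upper tails (see \cite{JR}), with Lemma \ref{lem:pattern} in place of independence. For a point $x$, let $Y_x$ [resp.\ $X_x$] be the number of pairs in $S\times V$ [resp.\ in $V\times V$] which form with $x$ a triple of distinct collinear points, and set
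\[
G_x=aY_x+2Ta^2X_x.
\]

\begin{proposition}\label{prop:local}
One has:
\begin{itemize}
\item[(i)] $\PP(\tau\le T)\le CD^{-3}$;
\item[(ii)] $\EE\big[G_x(t)^4\,;\,x\in V_t,\ t<\tau\big]\le Cp(t)T^4$ for all $x$ and $t$.
\end{itemize}
\end{proposition}

\begin{proof}
Each of the numbers $Z_i(v,w)$, $Y_x$, $X_x$ counts the present members of a fixed family $\cH$ of tuples of at most three distinct points. Each position in the tuple is of type $S$, with weight $4cT$, or of type $V$, with weight $3p$. Prescribe the points in a proper, possibly empty, subset of the positions, and sum the product of the weights of the other positions over all members of $\cH$ with these entries. Let $\mu=\mu(t)$ be the largest such sum.

By \eqref{eq:sizes}, a position ranging over a known line contributes a factor at most $4\beta T\le1$ if it is of type $S$, and at most $3\beta/b$ if it is of type $V$. An unrestricted position of type $V$ contributes at most $3np\le12/(\beta b)$. In the families defining $Z_2$ and $Z_3$, the point $x$ determines a line for each of the other two entries, and either of these entries determines a line for $x$. Recalling that $b\le K$, we find
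\begin{equation}\label{eq:mu}
\mu\le C\beta T^2b^{-1}\quad\text{for } Z_1,Z_2,\qquad \mu\le C\beta Tb^{-2}\quad\text{for }Z_3.
\end{equation}
The families defining $Y_x$ and $X_x$ have $D$ members, and in the same way
\begin{equation}\label{eq:mu2}
1+\mu\le CTb^{-1}\quad\text{for } Y_x,\qquad 1+\mu\le Cb^{-2}\quad\text{for }X_x.
\end{equation}

Let $Z=Z_i(v,w)$. Call a sequence of $m$ members of $\cH$ \emph{fresh} if no point occurs in it with both types and each member contains a point not occurring in the previous ones. The union of a fresh sequence is a pattern. Choosing the members one at a time, we see that the weights of these patterns add up to at most $(C\mu)^m$. On the other hand, at least $(Z-(3m)^3)_+^m$ fresh sequences consist of present members.

For $0\le j\le3m$, let $M_j$ be the sum of the $M_H$ over the fresh sequences whose union $H$ has $|H''|=j$. Outside an event of probability $CD^{-5}$ we have $M_j(t)\le D^5M_j(0)$ for all $j$ and $t$. Then, for all $t\le\min\{\tau,T\}$,
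\[
(Z-(3m)^3)_+^m\le2\sum_j(3p)^jM_j(t)\le 2D^5\sum_j(3p)^jM_j(0)\le 2D^5(C\mu)^m,
\]
that is, $Z\le(3m)^3+CD^{1/100}\mu$. Since $1/6-1/100>1/7$, by \eqref{eq:sizes} and \eqref{eq:mu} this implies \eqref{eq:tau}. There are at most $3n^2$ counts, and by right continuity one of them violates \eqref{eq:tau} at time $\tau$ if $\tau\le T$. This proves (i).

As for (ii), expand $\one_{x\in V}Y_x^4$ as a sum over sequences of four members of $\cH$, where now a member need not contain a new point. The weights of the resulting patterns add up to at most $Cp(1+\mu)^4$. By Lemma \ref{lem:pattern}, the probability that $t<\tau$ and a pattern is present at time $t$ is at most twice its weight. The same applies to $X_x$, and (ii) follows from \eqref{eq:mu2}.
\end{proof}

\section{The covering rate}\label{sec:rate}

In this section we show that the covering rate of a live point at time $u$ is usually close to $u$. For $v\in U$, let $\mathcal P_v$ be the set of pairs $(x,y)\in W\times W$ such that $v,x,y$ are distinct and collinear. Set
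\begin{gather*}
B_v=a^2|\mathcal P_v|,\qquad E'_v=a\sum_{x\in N(v)}e_x,\qquad E''_v=a^2\sum_{(x,y)\in\mathcal P_v}(e_x+e_y),\\
E_v=E'_v+TE''_v.
\end{gather*}
We call $E_v$ the \emph{loss} at $v$. At time $0$ one has $A_v=0$ and $B_v=1$.

\begin{proposition}\label{prop:tails}
There is $\eta>0$, depending only on $K$, such that, with
\[
\delta(u)=\exp\big(-\tfrac14\eta\, T^{1/2}b(u)^{-1/10}\big),
\]
for every point $v$ and every $u\in[0,T]$ each of the following events has probability at most $3p(u)\delta(u)$:
\begin{itemize}
\item[(i)] $v\in V_u$, $u<\tau$ and $A_v(u)\ge u+\eps(u)/2$;
\item[(ii)] $v\in V_u$, $u<\tau$, $A_v(u)\le u-\eps(u)$ and $\int_0^uE_v\le\eps(u)/4$.
\end{itemize}
\end{proposition}

\begin{proof}
We drop the index $v$ from $A,B,E,E',E''$, and we work at a time $t<\min\{u,\tau\}$ at which $v$ is live. Call a move \emph{admissible} if it is not the selection of a point of $N[v]$, and let $\sum'$ denote summation over admissible moves.

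For an admissible move write $\Delta A=I-J$ and $\Delta B=-R$. Here $J/a$ is the number of points of $N(v)$ which leave $W$, and $R/a^2$ is the number of pairs which leave $\mathcal P_v$. If the move is a discard, then $I=0$. If it selects $w$, then the line $vw$ did not meet $S$, so the other candidates on it survive and $I=a|(W\cap vw)\setminus\{v,w\}|$.

\begin{claim}\label{cl:moves}
For every admissible move, $I$, $J$ and $(T-t)R$ are at most $Ch$. Moreover
\begin{align*}
B-ChA&\le{\textstyle\sum'} rI\le B,\\
\rho A+E'-ChA&\le{\textstyle\sum'} rJ\le\rho A+E',\\
2\rho B+E''-ChB&\le{\textstyle\sum'} rR\le 2\rho B+E''.
\end{align*}
\end{claim}

\begin{proof}[Proof of the Claim]
Discarding $v$ changes neither $A$ nor $B$. If $x\ne v$ is discarded, then $J\le a$ and $R\le2a^2|W\cap vx|$. If $w$ is selected, then $J\le a|N[v]\cap N[w]|$ and, since $N(w)$ is disjoint from $vw$,
\[
R\le 2a^2\big(|W\cap vw|+Z_3(v,w)\big).
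\]
So the first assertion follows from \eqref{eq:small} and Lemma \ref{lem:calc}.

Next, $a^{-2}\sum'rI$ counts the pairs of $\mathcal P_v$ whose line does not meet $S$. For any other pair $(x,y)$ one has $x\in N(v)$, so by \eqref{eq:small} these pairs contribute at most $ChA$ to $B$. A point $x\in N(v)$ is removed from $W$ by admissible moves at the rate $\rho+e_x-a|N[x]\cap N[v]|$. A pair $(x,y)$ is removed from $\mathcal P_v$ by admissible moves at the rate
\[
2\rho+e_x+e_y-a|N[x]\cap N[y]|-a|(N[x]\cup N[y])\cap N[v]|.
\]
Again \eqref{eq:small} applies, and the Claim follows.
\end{proof}

Set $g=b(u)^{1/5}$ and $\lambda=\eta\,\eps(u)/(Tg)$, where $\eta$ will be chosen below. Then
\begin{equation}\label{eq:lambda}
\lambda T\ge1,\qquad \lambda g=o(1),\qquad h(t)\le Cg,\qquad T\int_0^uh\le Cg.
\end{equation}
Let $C_1$ be a large constant. For either choice of sign, define
\begin{gather*}
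\kappa=C_1\lambda g,\qquad\varphi(t)=\exp\Big(\pm C_1\lambda T\int_t^uh\Big),\\
Z_\pm=\varphi\cdot\big(A+(1\pm\kappa)(u-t)B\big).
\end{gather*}
By \eqref{eq:lambda}, both $\varphi$ and $1\pm\kappa$ are $1+o(1)$. Hence $\hat E=\varphi\cdot(E'+(1\pm\kappa)(u-t)E'')$ satisfies $0\le\hat E\le 3E/2$. Since $\partial_tA=\rho A$ and $\partial_tB=2\rho B$, Claim \ref{cl:moves} gives $|\Delta Z_\pm|\le Ch$ for admissible moves, and
\begin{align*}
\partial_tZ_\pm+{\textstyle\sum'}r\Delta Z_\pm&=\mp C_1\lambda ThZ_\pm\mp\kappa\varphi B-\hat E+O(hZ_\pm),\\
{\textstyle\sum'}r(\Delta Z_\pm)^2&\le Ch\big(\varphi B+TZ_\pm+\hat E\big).
\end{align*}
The constants here do not depend on $C_1$ or $\eta$.

We have $|\lambda\Delta Z_\pm|\le1$, and $e^y-1\le y+y^2$ for $|y|\le1$. Therefore the quantity
\[
\Theta_\pm=\pm\lambda\,\partial_tZ_\pm+{\textstyle\sum'}r\big(e^{\pm\lambda\Delta Z_\pm}-1\big)
\]
satisfies
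\[
\Theta_\pm/\lambda\le (C+C\lambda T-C_1\lambda T)hZ_\pm+(C\lambda h-\kappa)\varphi B+(C\lambda h\mp1)\hat E.
\]
By \eqref{eq:lambda} we can fix $C_1$, independently of $\eta$, so that the first two terms on the right are not positive. Then $\Theta_+\le0$ and $\Theta_-\le2\lambda E$.

The moves which are not lethal for $v$ are the admissible ones, except possibly for the discard of $v$, which contributes nothing to $\Theta_\pm$. By (L), the processes
\[
M_+=\omega_v\exp(\lambda Z_+),\qquad M_-=\omega_v\exp\Big(-\lambda Z_--2\lambda\int_0^tE\Big),
\]
taken to be zero once $v\notin V$ and stopped at $\tau$, are thus supermartingales on $[0,u]$.

Finally $Z_\pm(u)=A(u)$, whereas $Z_\pm(0)=\varphi(0)(1\pm\kappa)u$ differs from $u$ by at most $C_2\lambda gT=C_2\eta\,\eps(u)$, with $C_2$ independent of $\eta$. Take $\eta=1/(4C_2)$. By \eqref{eq:omega}, on the event (i) [resp.\ (ii)] the ratio $M_+(u)/M_+(0)$ [resp.\ $M_-(u)/M_-(0)$] is at least
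\[
\frac{e^{\lambda\eps(u)/4}}{3p(u)}=\frac1{3p(u)\delta(u)}.
\]
We conclude by Markov's inequality.
\end{proof}

The number $y=T^{1/2}b^{-1/10}$ tends to infinity with $D$, uniformly in $t$, and $T\le Cy^2$, $b^{-1}\le y^{10}$. So for every fixed $j$ we have
\begin{equation}\label{eq:delta}
\sup_{0\le t\le T}\ T^j\,b(t)^{-j}\,\delta(t)^{1/2}=o(1).
\end{equation}

\begin{corollary}\label{cor:loss}
For every $t\in[0,T]$ one has
\[
\EE\Big[\sum_{v\in V_t}E_v\,;\,t<\tau\Big]\le C\,nc\,T^2\,b(t)^{-1}\delta(t)^{1/2}.
\]
\end{corollary}

\begin{proof}
Exchanging the order of summation, we get $\sum_{v\in V}E_v\le\sum_{x\in W}e_xG_x$. By \eqref{eq:excess} one has $e_x\le A_x\le G_x$. By \eqref{eq:excess} and Proposition \ref{prop:tails}(i), the event that $x\in W_t$, $t<\tau$ and $e_x>0$ has probability at most $3p\delta$. The Cauchy--Schwarz inequality and Proposition \ref{prop:local}(ii) show that each $x$ contributes at most $(3p\delta)^{1/2}(CpT^4)^{1/2}$ to the expectation. Since $p=c/b$, the assertion follows.
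\end{proof}

\section{Small complete arcs}

\subsection{The upper bound}\label{ssec:upper}

\begin{theorem}\label{thm:main}
For every $\gamma>0$ there is $n_0$ with the following property. Every Steiner system with $n\ge n_0$ points and lines of any size $k$, $3\le k<n$, contains a complete arc with at most
\[
\frac n{\sqrt D}\Big(\sqrt{\ln D}+\gamma\Big)
\]
points, where $D=(n-1)(k-2)$.
\end{theorem}

\begin{proof}
Run the chain of \S\ref{ssec:def} with $K=\max\{1,6/\gamma\}$.

\begin{claim}\label{cl:dead}
One has $\EE\big[\,|U_T\setminus V_T|\,;\,\tau>T\big]=o(nc)$.
\end{claim}

\begin{proof}[Proof of the Claim]
Let $L_u$ be the set of points $v\in V_u$ with $A_v(u)<u-\eps(u)$. Those for which $\int_0^uE_v\le\eps(u)/4$ are controlled by Proposition \ref{prop:tails}(ii). To the others we apply Markov's inequality and Corollary \ref{cor:loss}, noting that $V_u\subseteq V_t$ and $\eps(u)\ge b(t)^{1/20}$ for $t\le u$. We obtain
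\[
\EE\big[\,|L_u|\,;\,u<\tau\big]\le 3nc\,\frac{\delta(u)}{b(u)}+C\,nc\,T^2\int_0^u b^{-21/20}\delta^{1/2}\,dt.
\]
By \eqref{eq:delta}, this is $o(nc/T^2)$ uniformly in $u$.

A point of $U_T\setminus V_T$ has deficit $1$. The deficit grows only while the point is in $L_u$, and then at a speed at most $T$. Hence $|U_T\setminus V_T|\le T\int_0^T|L_u|\,du$, which proves the Claim.
\end{proof}

From \eqref{eq:S}, \eqref{eq:V} and Claim \ref{cl:dead} we deduce
\[
\EE\big[\,|S_T|+|U_T|\,;\,\tau>T\big]\le nc\big(T+3/K+o(1)\big).
\]
Now $\PP(\tau>T)\ge1-CD^{-3}$ by Proposition \ref{prop:local}, and $T=\sqrt{\ln D}+o(1)$. So there is an arc $S$ with
\[
|S|+|U(S)|\le nc\big(\sqrt{\ln D}+\gamma/2+o(1)\big).
\]
Any complete arc containing $S$ lies in $S\cup U(S)$. Since $D\ge n-1$, the theorem follows.
\end{proof}

\subsection{Projective spaces and planes}

\begin{corollary}\label{cor:caps}
Let $\gamma>0$. For all but finitely many pairs $(N,q)$, with $N\ge2$ and $q$ a prime power, one has
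\[
t_2(N,q)<\frac{\sqrt{q^{N+1}}}{q-1}\Big(\sqrt{(N+1)\ln q}+\gamma\Big).
\]
In particular \eqref{eq:conj} has at most finitely many exceptions. Moreover, every projective plane of order $q$ has a complete arc with at most $\sqrt{3q\ln q}+o(\sqrt q)$ points.
\end{corollary}

\begin{proof}
Here $k=q+1$, $n=(q^{N+1}-1)/(q-1)$ and $D=q^{N+1}-q$. Thus
\[
\ln D<(N+1)\ln q,\qquad \frac n{\sqrt D}\le\frac{\sqrt{q^{N+1}}}{q-1}\,(1+q^{-N}).
\]
Only finitely many pairs $(N,q)$ have $n$ below a given bound, and $q^{-N}\sqrt{\ln D}$ tends to zero as $n\to\infty$. So it suffices to apply Theorem \ref{thm:main} with $\gamma/2$. For $N=2$ the computation uses only the parameters of the plane.
\end{proof}

For instance $t_2(3,q)\le 2q\sqrt{\ln q}+o(q)$. In planes, complete arcs thus attain, for large $q$, the bound $\lceil\sqrt{3q\ln q}\rceil+\lceil(\sqrt q+1)/2\rceil$ proved by Nagy \cite{Na} for saturating sets, on which no collinearity condition is imposed.

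\section{Steiner systems without small saturating sets}

We now show that Theorem \ref{thm:main} cannot be improved. The examples come from the classical operation of breaking up the blocks of a design, performed at random. We need Finner's inequality \cite{Fi} in the following form. Let the events $\Omega_1,\dots,\Omega_l$ be determined by subsets of a finite family of independent random variables, each variable belonging to at most $Q$ of the subsets. Then
\begin{equation}\label{eq:finner}
\PP(\Omega_1\cap\dots\cap\Omega_l)\le\prod_{i=1}^l\PP(\Omega_i)^{1/Q}.
\end{equation}

\begin{theorem}\label{thm:lower}
Let $k\ge3$ be a prime power. For infinitely many $n$ there is a Steiner system with $n$ points and lines of size $k$ in which every saturating set, hence every complete arc, has more than
\[
\frac n{\sqrt D}\sqrt{\ln D-30\ln\ln D}=\frac n{\sqrt D}\Big(\sqrt{\ln D}-o(1)\Big)
\]
points.
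\end{theorem}

\begin{proof}
In this proof constants may depend on $k$. Let $j$ be large, and set $Q=k^j$, $d=\lfloor Q^{1/10}\rfloor$ and $n=Q^d$. Then
\[
(\ln n)^8\le Q\le(\ln n)^{10},\qquad \ln D=\ln n+O(1).
\]
We call \emph{blocks} the lines of the affine space $\AG(d,Q)$. For each block $L$ choose, independently and uniformly, a bijection of $L$ with $\AG(j,k)$, and transfer to $L$ the lines of $\AG(j,k)$. The result is a Steiner system with $n$ points and lines of size $k$.

Let $t=\sqrt{\ln D-30\ln\ln D}$ and $s=\lfloor tn/\sqrt D\rfloor$. Fix a set $S$ of $s$ points.

\begin{claim}\label{cl:free}
One has $\EE|U(S)|\ge\frac12\,nD^{-1/2}(\ln D)^{15}$.
\end{claim}

\begin{proof}[Proof of the Claim]
Set $m_L=|S\cap L|$, so that $\sum_L\binom{m_L}2=\binom s2$. There are $O(s^2Q^{-3/2})$ blocks with $m_L>Q^{3/4}$. Let $\Gamma$ be the set of points which lie neither on these blocks nor in $S$. Since $s^2=O(n\ln n)$, we have $|\Gamma|=n(1-O((\ln n)^{-3}))$.

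Let $v\in\Gamma$ and let $L$ be a block through $v$. The lines through $v$ contained in $L$ divide $L\setminus\{v\}$, uniformly at random, into parts of size $k-1$. The probability that none of these lines is secant to $S$ is
\[
\prod_{i=0}^{m_L-1}\Big(1-\frac{i(k-2)}{Q-1-i}\Big)\ge\exp\Big(-\big(1+O(Q^{-1/4})\big)\frac{k-2}Q\binom{m_L}2\Big).
\]
The probability $\pi_v$ that $v\in U(S)$ is the product of these probabilities over the blocks through $v$. Each block has $Q$ points, hence
\[
\frac1{|\Gamma|}\sum_{v\in\Gamma}\ln\frac1{\pi_v}\le\big(1+O((\ln n)^{-2})\big)\frac{k-2}{n}\binom s2\le\frac{t^2}2+o(1).
\]
By convexity $\sum_{v\in\Gamma}\pi_v\ge(1-o(1))\,ne^{-t^2/2}$, which proves the Claim.
\end{proof}

The event $v\notin U(S)$ is determined by the bijections chosen for the blocks through $v$, and each block is involved in $Q$ such events. By \eqref{eq:finner} and Claim \ref{cl:free},
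\[
\PP(S\text{ is saturating})\le\exp\big(-\EE|U(S)|/Q\big)\le\exp\big(-nD^{-1/2}(\ln D)^4\big).
\]
There are at most $n^s\le\exp(2nD^{-1/2}(\ln D)^{3/2})$ choices for $S$. So, for some choice of the bijections, no set of $s$ points is saturating. Since a set containing a saturating set is saturating, the same is true for smaller sets.
\end{proof}

\begin{remark}
The systems of Theorem \ref{thm:lower} are not projective spaces, and the theorem says nothing about the order of magnitude of $t_2(2,q)$, or of $t_2(3,q)$ for odd $q$. It shows that no bound valid for all Steiner systems can dispense with the factor $\sqrt{\ln D}$, or even lower it by a positive constant.
\end{remark}

\end{document}
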